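# On Peakon Solutions of $N$-component Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global change of phase variables is used to solve the real Jacobi inversion problem for $n$ peakons and antipeakons of $N$-component systems whose potential has a real pole. For all $n$ and $N$ this yields global weak solutions, their phase shifts and the exact number of their collisions.

## 1 Introduction

Peaked solitons, or peakons, were found by Camassa and Holm [1] for the shallow water (SW) equation
$$m_t+um_x+2u_xm=0,\qquad m=u-u_{xx}.\tag{1}$$
This is a one-component member of the family
$$V_t+(\lambda+u)V_x+2u_xV=\tfrac12u_{xxx},\qquad V=\frac{v_N\lambda^N+v_{N-1}\lambda^{N-1}+\dots+v_0}{D(\lambda)}.\tag{2}$$
Here $D$ is a fixed real polynomial of degree at most $N$, and $v_N$ is a constant. The unknowns are $u,v_0,\dots,v_{N-1}$, and (2) holds identically in $\lambda$. It is the compatibility condition of $\psi_{xx}=V\psi$ and $\psi_t=-(\lambda+u)\psi_x+\frac12u_x\psi$.

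These $N$-component systems go back to Antonowicz and Fordy [2]. For $v_N\neq0$ they are, up to normalization, the systems of types III and IV of Bolsinov, Konyaev and Matveev [3]. The potential $V=\frac14-m/(2\lambda)$ gives (1), while $V=\lambda+c-2u-m/(2\lambda)$ gives a form of the Ito system [4],
$$u_t-cu_x+3uu_x+\tfrac14(u_{xx}+m)_x=0,\qquad m_t+um_x+2u_xm=0.\tag{3}$$

Alber *et al.* [5] related peaks to the pole of $V$ and to billiards. Alber and Miller [6] obtained the 2-peakon solution of (1) by reparameterizing a Jacobi inversion problem and gluing three branches. They closed with the assertion, not proved there, that the approach extends to $n$ peakons of $N$-component systems.

The case $N=1$ is now well understood. Beals, Sattinger and Szmigielski [7] expressed all multipeakons through orthogonal polynomials and analyzed their collisions. Eckhardt and Kostenko [8] integrated the conservative flow through collisions, and infinitely many peakons are treated in [9].

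Less is known for $N\ge2$. Alber and Fedorov [10] linked such systems and their singular limits to nonlinear subvarieties of Jacobians. Piecewise smooth finite-gap solutions were constructed in [11], with the details carried out for the SW and Dym equations. One- and two-phase solutions of two 2-component systems, including (3), were studied in [12]. In [3] the whole family is reduced to Stäckel systems, and the recent problem list [13] proposes the study of peakon analogues for this family. To our knowledge, no global $n$-peakon theory has been available beyond solutions that reduce to those of (1).

In this paper we give such a theory for the systems (2). There are two obstacles. The profile is no longer a sum of exponentials, and the spectral curve can keep arbitrarily high genus in the soliton limit. We overcome both by showing that the inversion problem differs from that of (1) by a $C^1$ diffeomorphism of the space of all $n$ phases, even at peaks and collisions.

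A real pole is necessary for a peak. Indeed, let $u$ be continuous and piecewise smooth, and let $V$ be piecewise smooth apart from a term $g(\lambda,t)\delta(x-q(t))$. The coefficients of $\delta'$ in (2) give $(\lambda+u-\dot q)g=\frac12[u_x]$, where brackets denote the jump. If $[u_x]\ne0$, then $\dot q-u$ is a root of $D$. After a shift of $\lambda$ and a Galilean transformation we may therefore assume $D(0)=0$.

Put $V=(S+\frac12u_{xx})/\lambda$. Then (2) becomes
$$S_t+\big((\lambda+u)S\big)_x+u_xS+\tfrac12\Big(u_{xt}+\tfrac12(u^2)_{xx}-\tfrac12u_x^2\Big)_x=0.\tag{4}$$
A *weak solution* satisfies (4) in distributions, with $u$ and the coefficients of $S$ continuous and with $u(\cdot,t)$ bounded in $H^1(\mathbb R)$. For (1) this is the usual weak form.

Choose nonzero speeds $a_1<\dots<a_n$, of which $n_+$ are positive and $n_-$ are negative. Let $J$ be the smallest interval containing them and $0$. Choose a background $Q(\lambda)$, that is, a potential of the form (2) with constant coefficients. Our only assumption is that, after cancellation of common factors,
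$$0<Q<\infty\quad\text{on }J.$$
Put $\kappa=\sqrt Q$, $\kappa_j=\kappa(a_j)$ and $\kappa_0=\kappa(0)$. We write $\langle f\rangle=\frac1{2\pi i}\oint_\Gamma f(\zeta)\,d\zeta$, where $\Gamma$ is a fixed contour around $J$ enclosing no zeros or poles of $Q$.

The inversion problem is
$$\sum_{i=1}^n\sigma_i\int_0^{\mu_i}\frac{ds}{2\kappa(s)(a_j-s)}=\theta_j,\qquad \theta_j=x-a_jt-x_j,\qquad j=1,\dots,n.\tag{5}$$
The $x_j$ are arbitrary real constants, and the integrals are principal values. The unknowns are signs $\sigma_i=\pm1$ and real numbers $\mu_i$ that weakly interlace the $n+1$ points $0,a_1,\dots,a_n$. We encode them by the polynomials
$$\Phi_\pm(z)=\prod_{\sigma_i=\pm1}(1-\mu_iz),$$
so the sign attached to a vanishing $\mu_i$ is immaterial. Put $z_j=1/a_j$ and $w_j=\prod_{l\ne j}(1-a_l/a_j)$. Then
$$F(\lambda)=\prod_{i=1}^n\frac{\lambda-\mu_i}{\lambda-a_i}\quad\text{satisfies}\quad \frac F\lambda=\frac\omega\lambda+\sum_j\frac{\rho_j}{\lambda-a_j},\quad \rho_j=\frac{\Phi_+(z_j)\Phi_-(z_j)}{w_j},\tag{6}$$
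with $\omega=1-\sum\rho_j$. Interlacing is equivalent to $\omega\ge0$ and $\rho_j\ge0$ for all $j$.

The functions $h_j(\mu)=\int_0^\mu(\kappa_j/\kappa(s)-1)(a_j-s)^{-1}ds$ are holomorphic near $J$. With new variables $\xi_j=-\sum_i\sigma_i\log|1-\mu_i/a_j|$, the problem (5) splits into
$$\Phi_-(z_j)=w_j\nu_j\Phi_+(z_j),\qquad \nu_j=e^{\xi_j}/|w_j|,\tag{7}$$
$$\xi_j+\sum_i\sigma_ih_j(\mu_i)=2\kappa_j\theta_j.\tag{8}$$
These equations, with $\xi\in\mathbb R^n$, also make sense when some $\mu_i=a_j$, and we take them as the meaning of (5). The trace formulas are
$$u=\sum_ja_j-\sum_i\mu_i,\qquad S=\Big\langle\frac{\zeta Q}{(\zeta-\lambda)F^2}\Big\rangle\quad(\lambda\text{ inside }\Gamma).\tag{9}$$
Finally, define profiles $U_j(y)$, lying between $0$ and $a_j$, and constants $\Delta_j$ by
$$\int_0^{a_j-U_j(y)}\frac{ds}{2\kappa(s)(a_j-s)}=|y|,\qquad \Delta_j=\sum_{l\ne j}\operatorname{sgn}(j-l)\ \mathrm{p.v.}\!\int_0^{a_l}\frac{ds}{2\kappa(s)(a_j-s)}.\tag{10}$$

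**Theorem.**

1. *For every $(x,t)$ the problem (5) has exactly one solution, and (9) is a weak solution of (2) on the whole plane.*
2. *The solution is real analytic off $n$ curves $q_1(t)\le\dots\le q_n(t)$ of class $C^1$, which satisfy $\dot q_k=u(q_k,t)$. When the $q_k$ are distinct, $u_x$ has a jump $p_k\neq0$ at each of them, and*
$$V=\Big\langle\frac{Q}{(\zeta-\lambda)F^2}\Big\rangle+\frac1{2\lambda}\sum_kp_k\,\delta(x-q_k).\tag{11}$$
3. *As $t\to\pm\infty$, $u-\sum_jU_j(\theta_j\mp\Delta_j)\to0$ uniformly in $x$. Thus the wave of speed $a_j$ keeps its shape and is shifted by $2\Delta_j$.*
4. *No three peaks meet. The peaks $q_k$ and $q_{k+1}$ meet exactly $\min(k,n-k,n_+,n_-)$ times, so there are exactly $n_+n_-$ collisions.*

The assumption on $Q$ is already needed for the individual waves. For a solitary wave $u=U(x-at)$ on the background $Q$, (2) integrates away from the peak to
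$$b^2V=(\lambda-a)^2Q+\tfrac12bU''-\tfrac14U'^2,\qquad b=\lambda+U-a.$$
Setting $\lambda=a-U$ gives $U'^2=4U^2Q(a-U)$, and at the peak $U=a$. A peakon with bounded slope, for which $U'/U$ has finite nonzero limits at infinity, therefore requires $0<Q<\infty$ on the closed segment from $0$ to $a$. The theorem superposes *any* finite set of such peakons with distinct speeds.

For constant $Q$ we have $h_j=0$ and recover the solutions of [7,8], for which we claim no novelty. The new case is that of nonconstant $Q$.

**Interaction of $n$ Peakons.** We first solve (7) for a given $\xi\in\mathbb R^n$. This is a finite case of the coupling problem of Eckhardt and Teschl [14], whose unique solvability is due to Eckhardt [15]. We need the solution explicitly, and derive it with orthogonal polynomials in the spirit of [7].

Let $(f,g)=\sum_j\nu_jf(z_j)g(z_j)$. Let $\pi_0,\dots,\pi_{n-1}$ be the monic orthogonal polynomials, and put $\pi_n=\prod_j(z-z_j)$, so that $\|\pi_n\|=0$. Define
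$$K_k(z)=\sum_{l<k}\frac{\pi_l(0)\pi_l(z)}{\|\pi_l\|^2},\qquad L_k=K_k(0)\qquad(0\le k\le n).$$
Then $0=L_0<L_1\le\dots\le L_n$, and we put $L_{n+1}=\infty$. We use the following standard facts [16]. The zeros of $\pi_k$ are real and simple, consecutive $\pi_k$ have no common zero, and $(K_k,g)=g(0)$ for $\deg g<k$. The Christoffel–Darboux formula reads
$$\|\pi_{k-1}\|^2\,zK_k(z)=\pi_{k-1}(0)\pi_k(z)-\pi_k(0)\pi_{k-1}(z).\tag{12}$$

If $\deg\Phi_-\le n$ and $\Phi_-(0)=1$, then (7) and partial fractions give, for large $z$,
$$\frac{\Phi_-(z)}{\prod_j(1-a_jz)}=1-\sum_{l\ge0}(\Phi_+,z^l)\,z^{-l}.$$
Hence $\deg\Phi_-\le n-k$ exactly when $(\Phi_+,g)=g(0)$ for all $g$ of degree less than $k$.

A solution of (7) with $\deg\Phi_+=k$ must therefore have the form $\Phi_+=K_k+\alpha\pi_k$ with $\alpha\ne0$. By (6) and (7), $\rho_j=\nu_j\Phi_+(z_j)^2$. The relations $\Phi_+(0)=1$ and $\omega=1-\|\Phi_+\|^2$ become
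$$\alpha\pi_k(0)=1-L_k,\qquad \omega=\alpha\pi_k(0)-\alpha^2\|\pi_k\|^2.$$
For $k<n$ we have $L_{k+1}-L_k=\pi_k(0)^2/\|\pi_k\|^2$, and also $\pi_n(0)\neq0$. So the conditions $\alpha\ne0$ and $\omega\ge0$ amount to $L_k<1\le L_{k+1}$. This determines $k$, and
$$\Phi_+=K_k+(1-L_k)\frac{\pi_k}{\pi_k(0)}\qquad\text{if }L_k<1\le L_{k+1}.\tag{13}$$

Conversely, define $\Phi_+$ by (13), and let $\Phi_-$ be the polynomial of degree at most $n$ given by (7) and $\Phi_-(0)=1$. Then $\deg\Phi_-\le n-k$, $\rho_j\ge0$ and $\omega\ge0$, so the $\mu_i$ are real and interlace. Thus (7) has exactly one solution. It is continuous in $\xi$, because the $\mu_i$ range over a compact set and (7) is a closed condition.

Formula (13) has $n+1$ analytic branches, on the open sets
$$\Omega_k=\{\xi:L_k<1<L_{k+1}\},\qquad k=0,\dots,n.$$
On $\Omega_k$ we have $\omega>0$, and exactly $k$ signs are positive. Where $L_k=1$, we have $\omega=0$ and $\Phi_+=K_k$.

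Let $\Omega^*$ be the set where $\omega$ and all $\rho_j$ are positive. It is dense in each $\Omega_k$. Indeed, adding $s$ to every $\xi_j$ fixes $\pi_k$ and multiplies $K_k$ by $e^{-s}$. So for $k\geq1$ the value $\Phi_+(z_j)$ can vanish on an interval of $s$ only if $\pi_k(z_j)=K_k(z_j)=0$. By (12) this would force $\pi_{k-1}(z_j)=0$, which is impossible. For $k=0$ we have $\Phi_+=1$. Since $L_k$ is also multiplied by $e^{-s}$, the set $\Omega^*$ is dense in $\mathbb R^n$.

**The parameterization.** The key point is that signed sums over the $\mu_i$ are smoother than the $\mu_i$ themselves. Let $g$ be holomorphic on and inside $\Gamma$, real on $J$, with $g(0)=0$. We claim that $G=\sum_i\sigma_ig(\mu_i)$ is $C^1$ on all of $\mathbb R^n$, with
$$\frac{\partial G}{\partial\xi_l}=a_l\rho_l\Big\langle\frac{g'}{(\zeta-a_l)F}\Big\rangle.\tag{14}$$

First, $G=\langle g\,\partial_\zeta\log(\Phi_+(1/\zeta)/\Phi_-(1/\zeta))\rangle$, so $G$ is continuous, and analytic on each $\Omega_k$. On $\Omega^*$ the $\mu_i$ interlace strictly, and
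$$d\xi_j=\sum_i\frac{\sigma_i\,d\mu_i}{a_j-\mu_i}.$$
The residues of $1/((\zeta-a_j)(\zeta-a_l)F)$ sum to zero, and $F$ has residue $a_j\rho_j$ at $a_j$. This inverts the Cauchy matrix $C_{ji}=(a_j-\mu_i)^{-1}$:
$$\sigma_i\,d\mu_i=\sum_l\frac{a_l\rho_l\,d\xi_l}{(\mu_i-a_l)F'(\mu_i)},\qquad F'=\partial_\lambda F.$$
Hence (14) holds on $\Omega^*$, and by density on each $\Omega_k$.

The remaining points form the zero set of the nonzero analytic function $\prod_{k=1}^n(L_k-1)$. Almost every line parallel to the $\xi_l$-axis meets this set discretely. Along such lines $G$ is an integral of the right side of (14). That right side is continuous on $\mathbb R^n$, so the same holds along every such line. This proves the claim.

Applying the claim to the $h_j$ shows that (8) defines a $C^1$ map $\xi\mapsto\theta$. On $\Omega^*$ its Jacobian matrix is $C\operatorname{diag}(1/(2\kappa(\mu_i)))\,C^{-1}$. By density, its Jacobian determinant is everywhere at least $(2\max_J\kappa)^{-n}$. The map is proper, since $2\kappa_j\theta_j-\xi_j$ is bounded. By Hadamard's global inverse function theorem, **the map $\xi\mapsto\theta$ is a $C^1$ diffeomorphism of $\mathbb R^n$**. It is analytic on each $\Omega_k$. This proves the unique solvability of (5).

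We also record a decay estimate. Since $\Phi_\pm(z_j)$ are bounded and $\rho_j=\nu_j\Phi_+(z_j)^2=\Phi_-(z_j)^2/(w_j^2\nu_j)$,
$$\rho_j\le \mathrm{const}\cdot e^{-2\kappa_j|\theta_j|}.\tag{15}$$

**Time evolution.** We regard $\partial_x=\sum\partial/\partial\theta_j$ and $\partial_t=-\sum a_j\partial/\partial\theta_j$ as vector fields on $\mathbb R^n$. Identities can then be proved on $\Omega^*$ and extended by density. At $\lambda=\infty$,
$$\log F=\frac u\lambda+\frac P{\lambda^2}+\dots,\qquad P=\tfrac12\sum_j(a_j^2-\mu_j^2).$$
On $\Omega^*$, the differential of (5) is solved by the Dubrovin-type equations
$$\sigma_i\,d\mu_i=-\frac{2\kappa(\mu_i)}{F'(\mu_i)}\big(dx-(\mu_i+u)\,dt\big).\tag{16}$$
To check this, use $\langle1/((\zeta-a_j)F)\rangle=1$ and $\langle(\zeta+u)/((\zeta-a_j)F)\rangle=a_j$, which follow by expanding at infinity. Consequently, at every point,
$$d\xi_j=\Big\langle\frac{2\kappa(\zeta)\,(dx-(\zeta+u)\,dt)}{(\zeta-a_j)F}\Big\rangle.\tag{17}$$

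The function $F_t+(\lambda+u)F_x-u_xF$ vanishes at infinity and has at most simple poles at the $a_j$. By (16) it vanishes at the $n$ points $\mu_i$. Hence, on each $\Omega_k$,
$$F_t+(\lambda+u)F_x=u_xF,\qquad\text{and in particular}\qquad u_t+uu_x+P_x=0.\tag{18}$$

Next let $E=Q+\frac12FF_{xx}-\frac14F_x^2$. By (16), $F_x(\mu_i)=2\sigma_i\kappa(\mu_i)$, so $E(\mu_i)=0$. Differentiate this relation in $x$. Since $E_x=\frac12FF_{xxx}$ vanishes at $\mu_i$ and $\partial_x\mu_i\neq0$, we get $E'(\mu_i)=0$. Thus
$$E/F^2=Q/F^2+\tfrac12(\log F)_{xx}+\tfrac14\big((\log F)_x\big)^2$$
is regular at the $\mu_i$. It is also regular at the $a_j$, and so $\langle E/F^2\rangle=\langle\zeta E/F^2\rangle=0$. With $r_l=\langle\zeta^lQ/F^2\rangle$, this says that on each $\Omega_k$
$$u_{xx}=-2r_0,\qquad P_{xx}+\tfrac12u_x^2=-2r_1.\tag{19}$$

We now locate the peaks. For $1\le k\le n$, $L_k$ is the corner entry of the inverse Gram matrix of $1,z,\dots,z^{k-1}$. Therefore $dL_k=-\sum_j\nu_jK_k(z_j)^2d\xi_j$. Where $L_k=1$, we have $\nu_jK_k(z_j)^2=\rho_j$ and $\sum\rho_j/(\zeta-a_j)=F/\zeta$. So (17) gives
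$$dL_k=-2\kappa_0\,(dx-u\,dt)\qquad\text{wherever }L_k=1.\tag{20}$$
All $\nu_j$ tend to $0$ as $x\to-\infty$ and to $\infty$ as $x\to+\infty$. Hence $L_k$ tends to $\infty$ and to $0$, respectively. By (20), the equation $L_k=1$ has exactly one root $x=q_k(t)$. This root is $C^1$ and satisfies $\dot q_k=u(q_k,t)$.

The roots are ordered because the $L_k$ are. The set $\Omega_k$ corresponds to $q_k<x<q_{k+1}$, with $q_0=-\infty$ and $q_{n+1}=\infty$. Moreover, $q_k=q_{k+1}$ exactly when $\pi_k(0)=0$ at $x=q_k$. Consecutive $\pi_k$ have no common zero, so no three peaks meet.

If $q_k$ is not colliding, then $\beta_k=\pi_{k-1}(0)\pi_k(0)/\|\pi_{k-1}\|^2\ne0$ there. The two adjacent branches of (13) are
$$K_k+(1-L_k)\frac{\pi_{k-1}}{\pi_{k-1}(0)}\qquad\text{and}\qquad K_k+(1-L_k)\frac{\pi_k}{\pi_k(0)}.$$
Both are $C^1$ near the peak, and by (12) they differ by $(1-L_k)zK_k/\beta_k$. So (20) gives $[\partial_x\Phi_+]=2\kappa_0z\Phi_+/\beta_k$. With $p_k=4\kappa_0/\beta_k$, it follows that $[\partial_x\rho_j]=p_k\rho_j/a_j$. Since $F=1+\sum a_j\rho_j/(\lambda-a_j)$ and $\omega=0$, we get $[F_x]=p_kF/\lambda$. In particular,
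$$[u_x]=p_k\ne0,\qquad[P_x]=0.\tag{21}$$
Finally, $S=\lambda\langle Q/((\zeta-\lambda)F^2)\rangle+r_0$, so (19) and (21) give (11). This proves part 2.

**Phase shifts.** Take a sequence of points $(x,t)$ with $t\to+\infty$. Pass to a subsequence on which the $\mu_i$ and $\sigma_i$ converge, and each $\theta_j$ and $\xi_j$ converges in $[-\infty,\infty]$. At most one $\theta_j$ has a finite limit. If none has, then $u\to0$ by (15), and all the $U_j$ terms in part 3 tend to zero.

Otherwise $\theta_j$ has a finite limit, $\xi_l\to+\infty$ for $l<j$, and $\xi_l\to-\infty$ for $l>j$. By (7), the limiting pairs $(\mu_i,\sigma_i)$ are $(a_l,+1)$ for $l<j$, $(a_l,-1)$ for $l>j$, and one further pair $(\mu,\sigma)$. Thus $F\to(\lambda-\mu)/(\lambda-a_j)$, and by (6) $\mu$ lies between $0$ and $a_j$. The $j$-th equation (7) excludes $\mu=a_j$. The $j$-th equation (5) becomes
$$\sigma\int_0^\mu\frac{ds}{2\kappa(s)(a_j-s)}=\lim\theta_j-\Delta_j.$$
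Hence $u\to a_j-\mu=U_j(\lim\theta_j-\Delta_j)$. For $t\to-\infty$ the signs attached to the $a_l$ are reversed. Since the sequence was arbitrary, part 3 follows.

As $t\to+\infty$, the number of positive signs is eventually $j-1$ if $\lim\theta_j<\Delta_j$, and $j$ if $\lim\theta_j>\Delta_j$. This locates the peaks, and the same argument applies as $t\to-\infty$:
$$q_j-a_jt\to x_j+\Delta_j\quad(t\to+\infty),\qquad q_{n+1-j}-a_jt\to x_j-\Delta_j\quad(t\to-\infty).\tag{22}$$
This is the $n$-peakon form of the change of identity described in [6].

**Collisions.** Fix $1\le k<n$ and follow the zeros of $\pi_k$ along the curve $x=q_k(t)$. Differentiating the orthogonality relations and using the reproducing property of $K_k$ gives
$$\frac d{dt}\pi_k(0)=-\sum_j\nu_j\pi_k(z_j)K_k(z_j)\,\dot\xi_j,\qquad \dot\xi_j=-\Big\langle\frac{2\kappa\,\zeta}{(\zeta-a_j)F}\Big\rangle.$$
The second formula is (17) with $dx=u\,dt$.

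At a collision $\pi_k(0)=0$ and $K_k(0)=1$, so (12) gives $\pi_k=\pi_k'(0)\,zK_k$. Then $(\pi_k,K_k)=0$ means $\sum\rho_j/a_j=0$. Together with $\omega=0$, this implies
$$\sum_j\frac{\rho_j}{a_j(\zeta-a_j)}=\frac F{\zeta^2}.$$
It follows that
$$\frac d{dt}\pi_k(0)=\pi_k'(0)\Big\langle\frac{2\kappa}{\zeta}\Big\rangle=2\kappa_0\,\pi_k'(0).$$
Thus whenever a zero of $\pi_k$ is at the origin, its velocity is $-2\kappa_0<0$. Each collision of $q_k$ and $q_{k+1}$ lowers the number of positive zeros by one, and nothing else changes that number.

By Heine's formula [16], $\pi_k$ is the average of the polynomials $\prod_{j\in I}(z-z_j)$ over $|I|=k$, with weights
$$\prod_{j\in I}\nu_j\prod_{j<l,\ j,l\in I}(z_j-z_l)^2.$$
By (22), the set $I=\{n-k+1,\dots,n\}$ dominates as $t\to-\infty$, and $I=\{1,\dots,k\}$ dominates as $t\to+\infty$. The number of collisions is therefore
$$\min(k,n_+)-\max(0,k-n_-)=\min(k,n-k,n_+,n_-).$$
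These numbers are the lengths of the diagonals of an $n_+\times n_-$ array, so their sum is $n_+n_-$. This proves part 4.

**Weak solutions.** It remains to verify the equation. The function $S$ in (9) equals $\lambda Q/F^2$ minus its principal parts at the poles in $J$. Since $F$ has no zeros off $J$ and $F(\infty)=1$, the function $DS/\lambda$ is a polynomial of the form $v_N\lambda^N+O(\lambda^{N-1})$. Its coefficients are continuous in $(x,t)$. So $V$ has the form required in (2).

Away from the finitely many collision times, $F$ is continuous and piecewise $C^1$ up to the peaks. By (18), $W=Q/F^2$ then satisfies
$$W_t+((\zeta+u)W)_x+u_xW=0$$
in distributions for $\zeta\in\Gamma$. Multiplying by $\zeta/(\zeta-\lambda)$ and integrating over $\Gamma$, we obtain
$$S_t+((\lambda+u)S)_x+u_xS=-\partial_xr_1.$$
Since $[P_x]=0$, the second equation in (19) holds in distributions across the peaks. With (18) this gives
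$$u_{xt}+\tfrac12(u^2)_{xx}-\tfrac12u_x^2=-P_{xx}-\tfrac12u_x^2=2r_1.$$
These two identities yield (4) away from collision times.

On $\Gamma$, the function $|F|$ is bounded below and $F-1=O(\sum\rho_j)$. Also $\langle\zeta Q\rangle=0$. So $u$, $P$ and $r_1$ are all $O(\sum_je^{-2\kappa_j|\theta_j|})$ by (15). Testing (19) against expanding cutoff functions gives
$$\int u_x^2\,dx=-4\int r_1\,dx\le\mathrm{const}.$$
The resulting $H^1$ bound extends to collision times by weak lower semicontinuity.

For a test function $\varphi(x)$, the function $t\mapsto\int(S\varphi+\frac12u\varphi'')\,dx$ is continuous. Off the collision times its derivative is given by (4) and is bounded. Hence (4) holds across those times as well. The proof of the theorem is complete.

**A two-component example.** For the Ito system (3) the solution can be written in closed form. Here $Q=\lambda+c$, so we need $c>0$ and $a_j>-c$. Put
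$$\delta_j=\log\Big|\frac{\kappa_j+\kappa_0}{\kappa_j-\kappa_0}\Big|,\qquad \chi_j=2\kappa_j\theta_j+s\delta_j,$$
and, for signs $\varepsilon_j=\pm1$, define
$$\tau(s,\varepsilon)=\sum_{I\subset\{1,\dots,n\}}\ \prod_{j\in I}\Big(\varepsilon_je^{\chi_j}\prod_{l\notin I}\Big|\frac{\kappa_j+\kappa_l}{\kappa_j-\kappa_l}\Big|\Big).$$
We claim that
$$u=\partial_x^2\log\big|\tau(2k-n,\operatorname{sgn}a)\big|\quad\text{for }q_k<x<q_{k+1},\qquad m=-\sum_kp_k\delta(x-q_k),\tag{23}$$
and that $q_k$ is the $k$-th zero from the left of $\tau(2k-1-n,(-1,\dots,-1))$. The solution thus consists of $n+1$ pieces of KdV $n$-soliton solutions with shifted phases.

The formula for $m$ is (11). For $u$, let $y_i=\sigma_i\kappa(\mu_i)$ and $Y(\eta)=\prod_i(\eta+y_i)$. The integrals in (5) are elementary, and on $\Omega_k$ they give
$$Y(\kappa_j)=(-1)^j\varepsilon_je^{\chi_j}Y(-\kappa_j),\qquad s=2k-n,\quad\varepsilon_j=\operatorname{sgn}a_j.\tag{24}$$
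The sign is that of $\prod_i(\mu_i-a_j)$, which is fixed by interlacing.

Hence the operator $Y(-\partial_x)$, with coefficients on the left, annihilates the independent functions $e^{-\chi_j/2}-(-1)^j\varepsilon_je^{\chi_j/2}$. Expansion into Vandermonde determinants shows that their Wronskian is a nonzero constant times $e^{-\sum\chi_j/2}\tau(s,\varepsilon)$. By Liouville's formula it does not vanish for $q_k<x<q_{k+1}$, and its logarithmic derivative is $\sum y_i$. By (16), $\partial_x\sum y_i=-\langle1/F\rangle=u$, which proves (23).

As $x$ decreases to $q_k$, one of the $y_i$ tends to $\kappa_0$. Removing its factor from (24) leaves a polynomial of degree $n-1$ that satisfies (24) with $s=2k-1-n$ and all $\varepsilon_j=-1$. The corresponding Wronskian therefore vanishes at $q_k$, and by continuity it does so at collision times too.

By Cauchy's determinant formula this $\tau$-function equals $\det(1-M)$, where
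$$M_{jl}=\frac{\sqrt{d_jd_l}}{\kappa_j+\kappa_l},\qquad d_j=2\kappa_je^{\chi_j}\prod_{l\ne j}\Big|\frac{\kappa_j+\kappa_l}{\kappa_j-\kappa_l}\Big|.$$
The matrix $M$ is totally positive, so its eigenvalues are simple [17]. Since $\partial_xM_{jl}=(\kappa_j+\kappa_l)M_{jl}$, each eigenvalue increases strictly from $0$ to $\infty$ with $x$. There are thus $n$ zeros, which depend continuously on $t$ and never meet. For large $t$, the dominant terms of $\tau$ change sign within a bounded distance of each line $x=a_jt$. By (22), $q_k$ is the $k$-th zero, as claimed.

The phase shifts (10) in this example are
$$2\Delta_j=\frac1{\kappa_j}\sum_{l\ne j}\operatorname{sgn}(j-l)\Big(\log\Big|\frac{\kappa_j+\kappa_l}{\kappa_j-\kappa_l}\Big|-\delta_j\Big).$$
The first term is the KdV shift, and the second comes from the peaks. For generic polynomial $Q$ of degree at least three, (10) gives elliptic or hyperelliptic integrals of the third kind.

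All peaks in this paper belong to one real pole of $V$. Interactions between peaks belonging to different poles, and the stability of the solutions, are not treated here.

## Bibliography.

1. R. Camassa and D. Holm, An integrable shallow water equation with peaked solitons, *Phys. Rev. Lett.* **71** 1661–1664 (1993).
2. M. Antonowicz and A. Fordy, Factorisation of energy dependent Schrödinger operators: Miura maps and modified systems, *Comm. Math. Phys.* **124** 465–486 (1989).
3. A. Bolsinov, A. Konyaev and V. Matveev, Finite-dimensional reductions and finite-gap type solutions of multicomponent integrable PDEs, *Stud. Appl. Math.* **155** e70100 (2025).
4. M. Ito, Symmetries and conservation laws of a coupled nonlinear wave equation, *Phys. Lett. A* **91** 335–338 (1982).
5. M. Alber, R. Camassa, D. Holm and J. Marsden, The geometry of peaked solitons and billiard solutions of a class of integrable PDE's, *Lett. Math. Phys.* **32** 137–151 (1994).
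6. M. Alber and C. Miller, On peakon solutions of the shallow water equation, arXiv preprint (2000).
7. R. Beals, D. Sattinger and J. Szmigielski, Multipeakons and the classical moment problem, *Adv. Math.* **154** 229–257 (2000).
8. J. Eckhardt and A. Kostenko, An isospectral problem for global conservative multi-peakon solutions of the Camassa–Holm equation, *Comm. Math. Phys.* **329** 893–918 (2014).
9. X.-K. Chang, J. Eckhardt and A. Kostenko, Infinite-peakon solutions of the Camassa–Holm equation, arXiv:2509.23826 (2025).
10. M. Alber and Y. Fedorov, Wave solutions of evolution equations and Hamiltonian flows on nonlinear subvarieties of generalized Jacobians, arXiv:nlin/0005047 (2000).
11. M. Alber, R. Camassa, Y. Fedorov, D. Holm and J. Marsden, The complex geometry of weak piecewise smooth solutions of integrable nonlinear PDE's of shallow water and Dym type, *Comm. Math. Phys.* **221** 197–227 (2001).
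12. M. Alber, G. Luther and C. Miller, On soliton-type solutions of equations associated with $N$-component systems, arXiv:nlin/0001003 (2000).
13. A. Bolsinov, A. Konyaev and V. Matveev, Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry, arXiv:2611.39065 (2026).
14. J. Eckhardt and G. Teschl, A coupling problem for entire functions and its application to the long-time asymptotics of integrable wave equations, *Nonlinearity* **29** 1036–1046 (2016).
15. J. Eckhardt, Unique solvability of a coupling problem for entire functions, arXiv:1608.07867 (2016).
16. G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS, Providence (1975).
17. F. Gantmacher and M. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, Providence (2002).
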